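\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\Cr}{\mathrm{C}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\lL}{\mathcal{L}^d}
\newcommand{\hH}{\mathcal{H}^{d-1}}
\newcommand{\mm}{\mathbf{m}}
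\newcommand{\dd}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wsc}{\overset{*}{\rightharpoonup}}
\newcommand{\restrict}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Truncation, blow-up, and lower semicontinuity]{Truncation, blow-up, and lower semicontinuity:\\ a short proof of the Rindler--Shaw theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rindler \& Shaw [\emph{Arch. Ration. Mech. Anal.} 232 (2019), 1227--1328] which identifies the sequential weak* relaxation to $\BV(\Omega;\R^m)$ of
\[
u\mapsto\int_\Omega f(x,u(x),\nabla u(x))\;\dd x
\]
for quasiconvex Carath\'eodory integrands $f$ of linear growth. No hypothesis is added. After a perturbation that makes $f$ coercive, the volume, Cantor, and jump parts of the lower bound all follow from a single inequality, which is proved with one truncation and one cut-off. The upper bound is obtained by patching the jump set and mollifying. Only textbook facts about $\BV$ functions are used. In particular, the proof needs no liftings, no Young measures, and no rank-one theorem.
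\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded Lipschitz domain and let $m\geq1$. When $f$ grows linearly in its last argument, the Direct Method can be applied to
\[
\Fcal[u]:=\int_\Omega f(x,u(x),\nabla u(x))\;\dd x,\qquad u\in\W^{1,1}(\Omega;\R^m),
\]
only after this functional has been extended to $\BV(\Omega;\R^m)$. The extension studied here is the \textbf{sequential weak* relaxation}
\[
\Fcal_{**}[u]:=\inf\Bigl\{\liminf_{j\to\infty}\Fcal[u_j]\colon\;(u_j)_j\subset\W^{1,1}(\Omega;\R^m),\ u_j\wsc u\text{ in }\BV(\Omega;\R^m)\Bigr\},
\]
and the problem is to write it as an integral. The answer involves the \textbf{recession function}
\begin{equation}\label{eqrecession}
f^\infty(x,y,A):=\lim_{k\to\infty}\frac{f(x_k,y_k,t_kA_k)}{t_k},
\end{equation}
which is said to exist if, at every point of $\overline\Omega\times\R^m\times\R^{m\times d}$, all sequences $(x_k,y_k,A_k)\to(x,y,A)$ and $t_k\to\infty$ produce the same limit. It also involves the \textbf{surface energy density}
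\[
K_f[u](x):=\inf\biggl\{\frac1{\omega_{d-1}}\int_{\bB^d}f^\infty(x,\varphi(z),\nabla\varphi(z))\;\dd z\colon\;\varphi\in\Acal_u(x)\biggr\},
\]
defined on the jump set $\Jcal_u$ of $u$. Here $\bB^k$ is the open unit ball of $\R^k$ and $\omega_k$ is its volume. The class $\Acal_u(x)$ consists of the maps in $(\Cr^\infty\cap\Lp^\infty\cap\W^{1,1})(\bB^d;\R^m)$ whose trace on $\pd\bB^d$ is
\[
u^\pm_x(z):=\begin{cases}u^+(x)&\text{if }z\cdot n_u(x)\geq0,\\ u^-(x)&\text{if }z\cdot n_u(x)<0,\end{cases}
\]
where $n_u$ is the normal to $\Jcal_u$ and $u^+$, $u^-$ are the one-sided limits of $u$.

Representation formulae of this kind were proved by Dal Maso~\cite{DM} for $m=1$. For quasiconvex integrands that do not depend on $u$ they are due to Ambrosio \& Dal Maso~\cite{AD} and Kristensen \& Rindler~\cite{KR}. Dependence on $u$ was treated, for the $\Lp^1$-relaxation, by Fonseca \& M\"uller~\cite{FM93} and then in~\cite{BFM,FL}, under uniformity conditions on the behaviour of $f$ in $(x,y)$. Rindler \& Shaw~\cite{RS19} discovered that the weak* relaxation can be computed without such conditions. Our purpose is to give a short proof of their result, which we state as follows. Throughout, $q:=d/(d-1)$.

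\begin{alphtheorem}[Rindler \& Shaw]\label{thmmain}
Suppose that $f\colon\overline\Omega\times\R^m\times\R^{m\times d}\to\R$ has the following properties:
\begin{enumerate}[(i)]
\item $f$ is Carath\'eodory and $f^\infty$ exists;
\item there is a constant $C>0$, and for each $\eps>0$ a constant $C_\eps$, such that for all $(x,y,A)$
\[
-C_\eps-\eps(|y|^q+|A|)\leq f(x,y,A)\leq C(1+|y|^q+|A|);
\]
\item $A\mapsto f(x,y,A)$ is quasiconvex for all $(x,y)$.
\end{enumerate}
Then $\Fcal_{**}[u]=\Gcal[u]$ for every $u\in\BV(\Omega;\R^m)$, where
\[
\Gcal[u]:=\int_\Omega f(x,u,\nabla u)\;\dd x+\int_\Omega f^\infty\Bigl(x,u,\frac{\dd D^cu}{\dd|D^cu|}\Bigr)\;\dd|D^cu|+\int_{\Jcal_u}K_f[u]\;\dd\hH.
\]
\end{alphtheorem}

This statement contains Theorem~A of~\cite{RS19}. There one assumes $f^\infty\geq0$ and $f\geq-C(1+|y|^p+h(A))$ with $1\leq p<q$, $h$ continuous and $h^\infty\equiv0$, which gives the lower bound in~(ii). The sharper version at the end of~\cite[Section~6]{RS19} allows $f\geq-h(x,y,A)$, where $h$ is bounded on bounded sets and $h(x_k,y_k,t_kA_k)/t_k\to0$ whenever $t_k\to\infty$, $A_k=O(1)$ and $|y_k|^q=O(t_k)$. Such an $h$ is $o(|y|^q+|A|)$ at infinity, uniformly in $x$, so (ii) holds again. That version also admits approximating sequences in $\BV(\Omega;\R^m)$, and we recover this in Theorem~\ref{thmrelax}.

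To our knowledge, the proof in~\cite{RS19} is the only one available in this generality. It develops a theory of liftings, of Young measures generated by them, and of tangent Young measures, along with a differentiation theorem for measures on graphs. It also relies on Alberti's Rank-One Theorem~\cite{Alb}, the convexity theorem of Kirchheim \& Kristensen~\cite{KK}, and the area-strict continuity theorem of~\cite{RS15}. Liftings have further applications~\cite{RS20}, but none of these tools is needed for Theorem~\ref{thmmain}. Nor do we appeal to any earlier lower semicontinuity or relaxation theorem for quasiconvex integrals.

The proof starts from the fact that a weakly* convergent sequence is bounded in $\W^{1,1}$ and in $\Lp^q$. Adding $\eps(|y|^q+|A|)$ to $f$ changes its energy by $O(\eps)$, so we may take $f$ to be coercive. For coercive $f$, hypothesis~(i) lets us freeze $x$ with a small relative error while $y$ stays in a bounded ball, and freeze $y$ too while it stays in a small ball. A truncation forces the sequence into such a ball, again at a small relative cost, and the radius of the ball need not shrink with the blow-up scale. The outcome is Proposition~\ref{propcomparison}. Up to small errors, it says that if the energy densities of the sequence converge to the measure $\mu$, then
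\[
\bigl(\text{least frozen energy on $E$ with boundary values $w$}\bigr)\;\leq\;\mu(\overline E)+L\int_{\pd E}|u-w|\;\dd\hH.
\]
The sequence has disappeared from this inequality. All that remains is to find small sets $E$ on whose boundary $u$ is close to an affine map or to a pure jump. Balls serve at points of differentiability and at jump points, and flat boxes serve at Cantor points. For the upper bound we paste nearly optimal profiles into finitely many balls along $\Jcal_u$ and mollify.

Most of these devices have appeared before, and our contribution is the observation that they suffice when arranged in this way. The blow-up method, and the use of truncation within it, are due to Fonseca \& M\"uller~\cite{FM92,FM93}. Selecting a truncation level by averaging is De Giorgi's slicing argument applied in the target; see~\cite{CFI} for a recent instance. Local Dirichlet problems, their stability under changes of the trace, and elongated boxes at Cantor points are taken from Bouchitt\'e, Fonseca \& Mascarenhas~\cite{BFM}. The dichotomy that replaces Alberti's theorem in Lemma~\ref{lembox} is Rindler's~\cite{Rin}. The perturbation by $\eps|A|$ is classical. It is used for the upper bound in~\cite[Section~6]{RS19}, from which we also take the idea of pasting profiles along a Vitali cover of $\Jcal_u$.

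Section~\ref{secprelim} collects the standard facts that we use. The comparison inequality is proved in Section~\ref{seccomparison}, and Section~\ref{seclower} derives from it the lower bound for coercive integrands. Section~\ref{secupper} establishes the matching upper bound and then removes the coercivity assumption.

\section{Preliminaries}\label{secprelim}

From now on $f$ satisfies (i)--(iii), and we omit the target $\R^m$ from the notation for function spaces. We write $B(x,r)$ for open balls and $|E|$ for $\lL(E)$. A \textbf{box} is an open rectangular parallelepiped in $\R^d$, in any orientation. Integrals over boundaries are taken with respect to $\hH$.

\subsection{Measure theory}
Let $\sigma$ be a positive and $\nu$ a vector-valued Radon measure. By the Besicovitch Differentiation Theorem~\cite[Theorem~2.22, Corollary~2.23]{AFP}, $\sigma$-almost every $x_0$ satisfies
\begin{equation}\label{eqbesicovitch}
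\Bigl|\nu-\frac{\dd\nu}{\dd\sigma}(x_0)\,\sigma\Bigr|(B(x_0,r))=o\bigl(\sigma(B(x_0,r))\bigr)\qquad\text{as }r\to0,
\end{equation}
and likewise for closed balls. By the Vitali--Besicovitch Covering Theorem~\cite[Theorem~2.19]{AFP}, if a family of closed balls contains arbitrarily small balls centred at each point of a bounded Borel set, then a countable disjoint subfamily covers $\sigma$-almost all of that set.

We use two consequences of Fubini's Theorem for Borel maps $v$, $v_j$ on an open set $U$.
\begin{enumerate}
\item[(F1)] If $\int_{B(x_0,r)}|v|\,\dd x=o(r^{k+1})$, where $k\geq0$, then $\int_{\pd B(x_0,r)}|v|=o(r^k)$ along some sequence of radii $r\to0$, which can be chosen outside any given null set.
\item[(F2)] If $\sum_j\|v_j\|_{\Lp^1(U)}<\infty$, then $\int_{\pd E}|v_j|\to0$ for almost every ball $E\Subset U$ with a given centre, and for almost every translate $E\Subset U$ of a given box.
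\end{enumerate}

\subsection{\texorpdfstring{$\BV$}{BV} functions}
Everything in this subsection is standard; see~\cite[Chapter~3]{AFP}. Weak* convergence in $\BV(\Omega)$ is $\Lp^1$-convergence with bounded total variation. The space $\BV(\Omega)$ embeds continuously into $\Lp^q(\Omega)$ and compactly into $\Lp^1(\Omega)$. Each $u\in\BV(\Omega)$ has a compactly supported extension in $\BV(\R^d)$ with $|Du|(\pd\Omega)=0$. The derivative splits into mutually singular parts,
\[
Du=\nabla u\,\lL+D^cu+D^ju,\qquad D^ju=(u^+-u^-)\otimes n_u\,\hH\restrict\Jcal_u,
\]
where $(u^+,u^-,n_u)$ is Borel, and $D^su:=D^cu+D^ju$. We identify $u$ with a Borel representative that equals its approximate limit at every Lebesgue point. The following hold as $r\to0$ (see in particular Theorems~2.83, 3.78 and~3.83 of~\cite{AFP}).
\begin{enumerate}
\item[(B1)] For $\lL$-almost every $x_0$, the affine map $\ell(x):=u(x_0)+\nabla u(x_0)(x-x_0)$ satisfies $\int_{B(x_0,r)}|u-\ell|\,\dd x=o(r^{d+1})$.
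\item[(B2)] For $|D^cu|$-almost every $x_0$, we have $\int_{B(x_0,r)}|u-u(x_0)|\,\dd x=o(r^d)$.
\item[(B3)] For $\hH$-almost every $x_0\in\Jcal_u$,
\[
\int_{B(x_0,r)}|u(x)-u^\pm_{x_0}(x-x_0)|\;\dd x=o(r^d),\qquad\frac{|D^ju|(\overline{B(x_0,r)})}{\omega_{d-1}r^{d-1}}\to|u^+(x_0)-u^-(x_0)|>0.
\]
\end{enumerate}

We also need two facts about traces. Let $B\Subset\Omega$ be a ball such that $\hH$-almost every point of $\pd B$ is a Lebesgue point of $u$; for a given centre, almost every radius qualifies. Replacing $u$ on $B$ by $w\in\W^{1,1}(B)$ produces a map $v\in\BV(\Omega)$ with
\begin{equation}\label{eqpaste}
|Dv|(\pd B)=|D^jv|(\pd B)=\int_{\pd B}|u-w|,
\end{equation}
see~\cite[Corollary~3.89]{AFP}. Next, if $E$ is a ball or a box and $E_t:=\{x\in E\colon\dist(x,\pd E)<t\}$, then
\begin{equation}\label{eqlayer}
\lim_{t\to0}\frac1t\int_{E_t}|w|\;\dd x=\int_{\pd E}|w|\qquad\text{for all }w\in\W^{1,1}(E).
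\end{equation}
This is clear for $w\in\Cr^1(\overline E)$, and it extends by density because $t^{-1}\int_{E_t}|w|\,\dd x\leq c_E\|w\|_{\W^{1,1}}$.

\subsection{Integrands}
Since arbitrary sequences are allowed in~\eqref{eqrecession}, $f^\infty$ is continuous and $t^{-1}f(x,y,tA)\to f^\infty(x,y,A)$ uniformly on compact sets. Thus $f^\infty$ is positively one-homogeneous and quasiconvex in $A$, and (ii) gives $0\leq f^\infty\leq C|A|$. Uniform convergence and uniform continuity on $\{|y|\leq M,\ |A|=1\}$ show that, for all $M,\eps>0$, there are $R>0$ and $\delta\in(0,1]$ such that
\begin{equation}\label{equniform}
|f(x,y,A)-f^\infty(x',y',A)|\leq\eps|A|\quad\text{if }|A|\geq R,\quad|y|,|y'|\leq M,\quad|x-x'|,|y-y'|\leq\delta.
\end{equation}
We call $f$ \textbf{coercive} if, possibly after enlarging $C$,
\begin{equation}\label{eqcoercive}
1+|A|\leq Cf(x,y,A)\qquad\text{for all }(x,y,A).
\end{equation}

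\subsection{Functionals and surface energies}
By (ii), the Sobolev embedding and dominated convergence, $\Fcal$ is norm-continuous on $\W^{1,1}(\Omega)$. For a continuous integrand $g=g(y,A)$ with $0\leq g\leq L(1+|A|)$, a ball or box $E$, and $w\in\W^{1,1}(E)$, set
\[
\mm_g(w;E):=\inf\biggl\{\int_Eg(v,\nabla v)\;\dd x\colon\;v\in w+\W^{1,1}_0(E)\biggr\}.
\]
By norm-continuity, the infimum is unchanged if $v$ is restricted to $w+\Cr_c^\infty(E)$. In particular, the definition of quasiconvexity says that
\begin{equation}\label{eqqc}
\mm_g(\ell;E)=|E|\,g(\nabla\ell)\qquad\text{if $g=g(A)$ is quasiconvex and $\ell$ is affine.}
\end{equation}
The next lemma gives the counterpart of~\eqref{eqqc} at jump points. We write $u^\theta:=(1-\theta)u^-+\theta u^+$.

\begin{lemma}\label{lemsurface}
Let $u\in\BV(\Omega)$. Then $K_f[u]$ is a Borel function on $\Jcal_u$, and
\begin{equation}\label{eqKbound}
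0\leq K_f[u](x)\leq\int_0^1f^\infty\bigl(x,u^\theta,(u^+-u^-)\otimes n_u\bigr)\;\dd\theta\leq C|u^+-u^-|.
\end{equation}
If $x_0\in\Jcal_u$, $g:=f^\infty(x_0,\cdot,\cdot)$, $\varphi\in\Acal_u(x_0)$ and $\varphi_r(x):=\varphi((x-x_0)/r)$, then
\begin{equation}\label{eqKm}
\mm_g(\varphi_r;B(x_0,r))=\omega_{d-1}r^{d-1}K_f[u](x_0).
\end{equation}
\end{lemma}

\begin{proof}
The inclusions $\varphi+\Cr_c^\infty(\bB^d)\subset\Acal_u(x_0)\subset\varphi+\W_0^{1,1}(\bB^d)$ give~\eqref{eqKm} for $r=1$. The general case follows by scaling.

Fix a smooth non-decreasing function $\gamma$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. Let $x\in\Jcal_u$, $n:=n_u(x)$ and $z':=z-(z\cdot n)n$. For $0<t\leq1$ and $z\in\bB^d$ put
\[
\varphi^t(z):=u^-+\gamma(\zeta)(u^+-u^-),\qquad\zeta:=\frac{z\cdot n}{t(1-|z'|^2)},\qquad\text{so that}\quad\nabla\zeta=\frac{n+2t\zeta z'}{t(1-|z'|^2)}.
\]
We have $|\zeta|\geq1$ on $\pd\bB^d\setminus n^\perp$. Passing to the coordinates $(z',\zeta)$, we find that $\varphi^t\in\Acal_u(x)$ and
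\[
\int_{\bB^d}f^\infty(x,\varphi^t,\nabla\varphi^t)\;\dd z=\int_{\bB^d\cap n^\perp}\int_{-1}^1f^\infty\bigl(x,u^{\gamma(\zeta)},(u^+-u^-)\otimes(n+2t\zeta z')\bigr)\gamma'(\zeta)\;\dd\zeta\;\dd z'.
\]
Letting $t\to0$ proves~\eqref{eqKbound}.

Finally, $\varphi^1\in\W^{1,1}(\bB^d)$ depends continuously on $(u^+,u^-,n)$. Hence, for each $\psi\in\Cr_c^\infty(\bB^d)$, the energy of $\varphi^1+\psi$ is a continuous function of $(x,u^+,u^-,n)$. The infimum over $\psi$ is upper semicontinuous in these variables, so $K_f[u]$ is Borel.
\end{proof}

\section{Truncation and comparison}\label{seccomparison}

In this section and the next, $f$ is coercive. We fix $u\in\BV(\Omega)$, a sequence $(u_j)_j\subset(\Cr^\infty\cap\W^{1,1})(\Omega)$, and a finite measure $\mu$ on $\Omega$ such that
\begin{equation}\label{eqsetting}
\sum_j\|u_j-u\|_{\Lp^1(\Omega)}<\infty,\qquad f(x,u_j,\nabla u_j)\,\lL\wsc\mu\quad\text{as measures on }\Omega.
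\end{equation}

\begin{definition}
A ball or box $E\Subset\Omega$ is \textbf{admissible} if $\int_{\pd E}|u_j-u|\to0$ as $j\to\infty$.
\end{definition}

By (F2), almost every ball $E\Subset\Omega$ with a given centre is admissible, and so is almost every translate $E\Subset\Omega$ of a given box.

\begin{proposition}[Comparison]\label{propcomparison}
Let $g=g(y,A)$ be continuous with $0\leq g\leq L(1+|A|)$, and let $E$ be admissible. Suppose that $y_0\in\R^m$, $s>0$, $N\in\N$ and $0\leq a\in\Lp^1(E;\R)$ satisfy
\begin{equation}\label{eqfreeze}
g(y,A)\leq f(x,y,A)+\frac{1+|A|}N+a(x)\qquad\text{for }x\in E,\ |y-y_0|\leq2^Ns,\ A\in\R^{m\times d}.
\end{equation}
Then, with $\kappa_N:=1+C(1+L)/N$, every $w\in\W^{1,1}(E)$ with $|w-y_0|\leq s$ satisfies
\begin{equation}\label{eqcomparison}
\mm_g(w;E)\leq\kappa_N\,\mu(\overline E)+L\int_{\pd E}|u-w|+\int_E\Bigl(a+\frac Ls|u-y_0|\Bigr)\;\dd x.
\end{equation}
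\end{proposition}

\begin{proof}
\emph{Step 1: Truncation.} Fix $j$. The $N$ sets $\{x\in E\colon S<|u_j-y_0|<2S\}$ with $S=s,2s,\dots,2^{N-1}s$ are disjoint. We may therefore choose $S$ so that the corresponding set $Z$ satisfies
\[
\int_Z|\nabla u_j|\;\dd x\leq\frac1N\int_E|\nabla u_j|\;\dd x.
\]
Let $T\colon\R^m\to\R^m$ be the identity on $\{|y-y_0|\leq S\}$, the constant $y_0$ on $\{|y-y_0|\geq2S\}$, and
\[
T(y):=y_0+\Bigl(\frac{2S}{|y-y_0|}-1\Bigr)(y-y_0)
\]
in between. This map is continuous, and its radial and tangential stretches are at most $1$ in modulus, so it is $1$-Lipschitz. Put $v:=T\circ u_j$. Since $T\circ w=w$, we have $|v-w|\leq|u_j-w|$.

Almost everywhere on $\{|u_j-y_0|\leq S\}$ we have $(v,\nabla v)=(u_j,\nabla u_j)$, and~\eqref{eqfreeze} applies. Almost everywhere on the rest of $E$,
\[
g(v,\nabla v)\leq L+L|\nabla v|\leq\frac Ls|u_j-y_0|+L\mathbf 1_Z|\nabla u_j|.
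\]
Integrating and using~\eqref{eqcoercive}, we obtain
\begin{equation}\label{eqtruncated}
\int_Eg(v,\nabla v)\;\dd x\leq\kappa_N\int_Ef(x,u_j,\nabla u_j)\;\dd x+\int_E\Bigl(a+\frac Ls|u_j-y_0|\Bigr)\;\dd x.
\end{equation}

\emph{Step 2: Cut-off.} Let $\eta_t:=\min\{1,\dist(\cdot,\pd E)/t\}$. The map $w+\eta_t(v-w)$ belongs to $w+\W_0^{1,1}(E)$ and equals $v$ outside $E_t$. Hence
\[
\mm_g(w;E)\leq\int_Eg(v,\nabla v)\;\dd x+L\int_{E_t}\bigl(1+|\nabla v|+|\nabla w|\bigr)\;\dd x+\frac Lt\int_{E_t}|u_j-w|\;\dd x.
\]
As $t\to0$, the second term vanishes and the third tends to $L\int_{\pd E}|u_j-w|$ by~\eqref{eqlayer}. Now insert~\eqref{eqtruncated} and let $j\to\infty$. Since $E$ is admissible and $\limsup_j\int_Ef(x,u_j,\nabla u_j)\,\dd x\leq\mu(\overline E)$, we arrive at~\eqref{eqcomparison}.
\end{proof}

\section{Blow-ups and lower semicontinuity}\label{seclower}

We remain in the setting~\eqref{eqsetting} and bound the densities of $\mu$ with respect to $\lL$, $|D^ju|$ and $|D^cu|$. Each time, we apply Proposition~\ref{propcomparison} with $N$ fixed on sets shrinking to a point, and then let $N\to\infty$. The constant $L$ never depends on $N$, so $\kappa_N\to1$.

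\subsection{Regular points}

\begin{lemma}\label{lemregular}
We have $\frac{\dd\mu}{\dd\lL}(x_0)\geq f(x_0,u(x_0),\nabla u(x_0))$ for $\lL$-almost every $x_0\in\Omega$.
\end{lemma}

\begin{proof}
Write $f_x:=f(x,\cdot,\cdot)$. For $R\in\N$, let $\|\cdot\|_R$ be the supremum norm over $X_R:=\{|y|\leq R,\ |A|\leq R\}$. Apply the Lebesgue Differentiation Theorem to the bounded measurable functions $x\mapsto\|f_x-\phi\|_R$, with $\phi$ in a countable dense subset of $\Cr(X_R;\R)$. It follows that, for almost every $x_0$, the function $f_{x_0}$ is continuous and
\begin{equation}\label{eqlebesguef}
\int_{B(x_0,r)}\|f_x-f_{x_0}\|_R\;\dd x=o(r^d)\qquad\text{for every }R\in\N.
\end{equation}
Fix such a point at which (B1) holds, as well as~\eqref{eqbesicovitch} for $\nu=\mu$ and $\sigma=\lL$. Put $y_0:=u(x_0)$, $g(A):=f(x_0,y_0,A)$ and $L:=C(1+|y_0|^q)$.

Given $N$, take $R$ and $\delta$ from~\eqref{equniform} with $M=|y_0|+1$ and $\eps=1/(2N)$. Increase $R$ to an integer $R\geq M$. Then decrease $\delta$ so that $|f(x_0,y,A)-g(A)|\leq1/N$ whenever $|y-y_0|\leq\delta$ and $|A|\leq R$. Now~\eqref{eqfreeze} holds for $E\subset B(x_0,\delta)$ with
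\[
s:=2^{-N}\delta,\qquad a(x):=\|f_x-f_{x_0}\|_R.
\]
Indeed, for $|A|\leq R$ this is the triangle inequality, and for $|A|\geq R$ both $g(A)$ and $f(x,y,A)$ lie within $|A|/(2N)$ of $f^\infty(x_0,y_0,A)$.

Let $\ell$ be as in (B1). By (F1) there are admissible balls $E_k=B(x_0,r_k)$ with $r_k\to0$ and $\int_{\pd E_k}|u-\ell|=o(r_k^d)$. For large $k$ we have $|\ell-y_0|\leq s$ on $E_k$. Then~\eqref{eqqc}, \eqref{eqcomparison}, \eqref{eqlebesguef} and (B1) give
\[
|E_k|\,g(\nabla u(x_0))=\mm_g(\ell;E_k)\leq\kappa_N\,\mu(\overline{E_k})+o(r_k^d).
\]
Divide by $|E_k|$, let $k\to\infty$, and then let $N\to\infty$.
\end{proof}

\subsection{Jump points}
At singular points volume terms are negligible, so the function $a$ can be a large constant. Take $R$ and $\delta$ from~\eqref{equniform} with $\eps=1/N$. Since $f\geq0$ and $f^\infty\leq C|A|$, we have for \emph{all} $A$
\begin{equation}\label{eqfreezesingular}
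f^\infty(x_0,y',A)\leq f(x,y,A)+\frac{|A|}N+CR\qquad\text{if }|y|,|y'|\leq M,\quad|x-x_0|,|y-y'|\leq\delta.
\end{equation}

\begin{lemma}\label{lemjump}
We have $|u^+(x_0)-u^-(x_0)|\frac{\dd\mu}{\dd|D^ju|}(x_0)\geq K_f[u](x_0)$ for $\hH$-almost every $x_0\in\Jcal_u$.
\end{lemma}

\begin{proof}
Fix a point $x_0$ at which (B3) holds, as well as~\eqref{eqbesicovitch} for $\nu=\mu$ and $\sigma=|D^ju|$. Choose any $\varphi\in\Acal_u(x_0)$, and put $g:=f^\infty(x_0,\cdot,\cdot)$, $L:=C$, $y_0:=0$ and $s:=\|\varphi\|_\infty>0$. Given $N$, inequality~\eqref{eqfreezesingular} with $M=2^Ns$ and $y'=y$ yields~\eqref{eqfreeze} for $E\subset B(x_0,\delta)$ with $a:=CR$.

The trace of $\varphi_r$ on $\pd B(x_0,r)$ is $u^\pm_{x_0}(\cdot-x_0)$. By (B3) and (F1), there are admissible balls $E_k=B(x_0,r_k)$ with $r_k\to0$ and $\int_{\pd E_k}|u-\varphi_{r_k}|=o(r_k^{d-1})$. The last integral in~\eqref{eqcomparison} is $O(r_k^d)$, so~\eqref{eqKm} gives
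\[
\omega_{d-1}r_k^{d-1}K_f[u](x_0)=\mm_g(\varphi_{r_k};E_k)\leq\kappa_N\,\mu(\overline{E_k})+o(r_k^{d-1}).
\]
Divide by $\omega_{d-1}r_k^{d-1}$, let $k\to\infty$ using (B3), and then let $N\to\infty$.
\end{proof}

\subsection{Cantor points}
A blow-up of $u$ at a Cantor point need not be affine. It is, however, almost affine on the boundary of a suitable flat box, and this is all that Proposition~\ref{propcomparison} requires.

\begin{lemma}\label{lembox}
Let $v\in\BV(\bB^d)$ satisfy $Dv=P\lambda$, where $P\in\R^{m\times d}$, $|P|=1$, and $\lambda$ is a non-zero positive measure. Given $\eps>0$, there is a box $Q_0$ such that, for almost every sufficiently small $b\in\R^d$, the box $Q:=b+Q_0$ has the following properties: $Q\Subset\bB^d$, $\lambda(Q)>0$, $\lambda(\pd Q)=0$, and some affine map $\ell$ satisfies
\begin{equation}\label{eqbox}
|Q|\,\nabla\ell=\lambda(Q)P,\qquad\int_{\pd Q}|v-\ell|\leq\eps\lambda(Q).
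\end{equation}
\end{lemma}

\begin{proof}
The first three properties hold, by Fubini's Theorem, whenever $Q_0\Subset\bB^d$ is centred at a point of $\supp\lambda$. For almost every $b$ the choice of representative of $v$ is also immaterial. It remains to choose the shape of $Q_0$.

Suppose that the $i$th row $n$ of $P$ is non-zero and that $\xi\perp n$. Then $\pd_\xi v^i=0$, so $|n|^2\pd_\xi\lambda=\pd_\xi\pd_nv^i=0$ in the sense of distributions. If $P$ has rank at least two, such vectors $\xi$ span $\R^d$. In that case $\lambda$ is a multiple of $\lL$ and $v$ is affine, so any shape will do with $\ell:=v$.

Otherwise $P=e\otimes n$ for unit vectors $e$ and $n$, and hence $v(z)=v_0+\psi(z\cdot n)e$ with $v_0\in\R^m$ and $\psi$ non-decreasing. Identify $\R^d$ with $n^\perp\times\R$ and take boxes $Q=Q'\times(\alpha,\beta)$, where $Q'$ is a cube of small side $\tau$ and $\beta-\alpha=\eps\tau/(2d)$. Since $\lambda(\pd Q)=0$, the function $\psi$ is continuous at $\alpha$ and $\beta$, and
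\[
\lambda(Q)=\tau^{d-1}\bigl(\psi(\beta)-\psi(\alpha)\bigr).
\]
Let $\ell$ be the affine function of $z\cdot n$ that agrees with $v$ on $Q'\times\{\alpha,\beta\}$. Then $|Q|\nabla\ell=\lambda(Q)P$. The other faces of $Q$ have total area $2(d-1)\tau^{d-2}(\beta-\alpha)\leq\eps\tau^{d-1}$, and on them $|v-\ell|\leq\psi(\beta)-\psi(\alpha)$. This proves~\eqref{eqbox}.
\end{proof}

\begin{lemma}\label{lemcantor}
We have $\frac{\dd\mu}{\dd|D^cu|}(x_0)\geq f^\infty\bigl(x_0,u(x_0),\frac{\dd D^cu}{\dd|D^cu|}(x_0)\bigr)$ for $|D^cu|$-almost every $x_0\in\Omega$.
\end{lemma}

\begin{proof}
\emph{Step 1: Blowing up $u$.} Let $\sigma:=|D^cu|$, $y_0:=u(x_0)$, $P:=\frac{\dd D^cu}{\dd\sigma}(x_0)$ and $\vartheta:=\frac{\dd\mu}{\dd\sigma}(x_0)$. Apply~\eqref{eqbesicovitch} to $\lL$, $Du$ and $\mu$. For $\sigma$-almost every $x_0$ we then have (B2), $|P|=1$, and, with $B_r:=B(x_0,r)$,
\begin{equation}\label{eqcantorpoint}
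r^d+|Du-P\sigma|(B_r)+|\mu-\vartheta\sigma|(B_r)=o(\sigma(B_r)).
\end{equation}
There are radii $r_k\to0$ with $\sigma(B_{r_k/2})\geq2^{-d}\sigma(B_{r_k})$, since otherwise $r^{-d}\sigma(B_r)$ would stay bounded along a sequence $r=2^{-i}r_0$. Put $c_k:=\sigma(B_{r_k})$ and $h_k:=r_k^{1-d}c_k$, and let $y_k$ be the mean of $u$ over $B_{r_k}$. On $\bB^d$ define
\[
v_k(z):=\frac{u(x_0+r_kz)-y_k}{h_k},\qquad\lambda_k(F):=\frac{\sigma(x_0+r_kF)}{c_k}.
\]
The $v_k$ have mean zero, the $\lambda_k$ are probability measures, and $|Dv_k-P\lambda_k|(\bB^d)\to0$ by~\eqref{eqcantorpoint}. By the Poincar\'e inequality and compactness we may pass to a subsequence such that
\[
\sum_k\|v_k-v\|_{\Lp^1(\bB^d)}<\infty,\qquad\lambda_k\wsc\lambda,\qquad Dv=P\lambda.
\]
The choice of $r_k$ gives $\lambda(\overline{B(0,1/2)})\geq2^{-d}$, so $\lambda\neq0$ and $v\neq0$. By (B2) we have $y_k\to y_0$ and $h_k\|v_k\|_{\Lp^1}\to0$, whence $h_k\to0$.

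\emph{Step 2: Comparison.} Put $g(A):=f^\infty(x_0,y_0,A)$ and $L:=C$. Given $N$, inequality~\eqref{eqfreezesingular} with $M=|y_0|+1$ and $y'=y_0$ yields~\eqref{eqfreeze} for $E\subset B(x_0,\delta)$ with $s:=2^{-N}\delta$ and $a:=CR$.

Take $Q$ and $\ell$ from Lemma~\ref{lembox} with $\eps=1/N$. By (F2), the translate $Q$ can be chosen so that $\int_{\pd Q}|v_k-v|\to0$ and all the boxes $E_k:=x_0+r_kQ$ are admissible. The affine maps $w_k(x):=y_k+h_k\ell((x-x_0)/r_k)$ satisfy $|w_k-y_0|\leq s$ on $E_k$ for large $k$, so~\eqref{eqcomparison} applies to them. We divide it by $c_k$ and evaluate its terms using~\eqref{eqqc}, \eqref{eqbox} and~\eqref{eqcantorpoint}:
\begin{align*}
c_k^{-1}\mm_g(w_k;E_k)&=g(|Q|\nabla\ell)=\lambda(Q)\,g(P),\\
c_k^{-1}\mu(\overline{E_k})&=\vartheta\lambda_k(\overline Q)+o(1)\to\vartheta\lambda(Q),\\
c_k^{-1}\int_{\pd E_k}|u-w_k|&=\int_{\pd Q}|v_k-\ell|\to\int_{\pd Q}|v-\ell|\leq\frac{\lambda(Q)}N.
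\end{align*}
The last integral in~\eqref{eqcomparison} is $O(r_k^d)=o(c_k)$. Since $\lambda(Q)>0$, we conclude that $g(P)\leq\kappa_N\vartheta+C/N$. Now let $N\to\infty$.
\end{proof}

\subsection{Lower semicontinuity}

\begin{theorem}\label{thmlower}
If $f$ is coercive, then $\Fcal_{**}\geq\Gcal$ on $\BV(\Omega)$.
\end{theorem}

\begin{proof}
Let $(u_j)_j\subset\W^{1,1}(\Omega)$ with $u_j\wsc u$; then $(\Fcal[u_j])_j$ is bounded. Since $\Fcal$ is norm-continuous, we may assume that the $u_j$ are smooth. After passing to a subsequence, we may also assume that $\liminf_j\Fcal[u_j]$ is a limit and that~\eqref{eqsetting} holds. The measures $\lL$, $|D^cu|$ and $|D^ju|$ are mutually singular, so
\[
\lim_{j\to\infty}\Fcal[u_j]\geq\mu(\Omega)\geq\int_\Omega\frac{\dd\mu}{\dd\lL}\;\dd x+\int_\Omega\frac{\dd\mu}{\dd|D^cu|}\;\dd|D^cu|+\int_\Omega\frac{\dd\mu}{\dd|D^ju|}\;\dd|D^ju|.
\]
By Lemmas~\ref{lemregular}, \ref{lemjump} and~\ref{lemcantor}, the right-hand side is at least $\Gcal[u]$.
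\end{proof}

\section{Recovery sequences and relaxation}\label{secupper}

We first show that mollification recovers the volume and Cantor terms of $\Gcal$, with an error controlled by the jump part. We then modify $u$ so that its jump part becomes small. Neither step uses quasiconvexity.

\subsection{Mollification}

\begin{lemma}\label{lemmollify}
If $f$ is coercive and $v\in\BV(\Omega)$, then
\[
\Fcal_{**}[v]\leq\int_\Omega f(x,v,\nabla v)\;\dd x+\int_\Omega f^\infty\Bigl(x,v,\frac{\dd D^cv}{\dd|D^cv|}\Bigr)\;\dd|D^cv|+C|D^jv|(\Omega).
\]
\end{lemma}

\begin{proof}
Extend $v$ to a compactly supported map in $\BV(\R^d)$ with $|Dv|(\pd\Omega)=0$. Let $\rho\geq0$ be a mollifier supported in $\bB^d$, and let a subscript $t$ denote convolution with $t^{-d}\rho(\cdot/t)$. Then $v_t\wsc v$ in $\BV(\Omega)$ as $t\to0$. For a positive measure $\nu$ and a measurable function $F\geq0$, Fubini's Theorem gives
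\begin{equation}\label{eqfubini}
\int F\,\nu_t\;\dd x=\iint F(x+tz)\rho(z)\;\dd z\;\dd\nu(x).
\end{equation}
Put $\alpha:=1+|v|^q+|\nabla v|$ and $\sigma:=\alpha\lL+|D^sv|$. By Jensen's inequality, $\sigma_t\geq1+|v_t|^q+|\nabla v_t|$. Thus the function $H^t:=f(x,v_t,\nabla v_t)/\sigma_t$, extended by zero outside $\Omega$, takes values in $[0,C]$. By~\eqref{eqfubini},
\begin{equation}\label{eqsplit}
\Fcal[v_t]=\int_\Omega H^t\alpha_t\;\dd x+\iint H^t(x+tz)\rho(z)\;\dd z\;\dd|D^sv|(x).
\end{equation}
We have $\alpha_t\to\alpha$ in $\Lp^1(\Omega;\R)$, and $(v_t,\nabla v_t,\sigma_t)\to(v,\nabla v,\alpha)$ almost everywhere. Hence the first term in~\eqref{eqsplit} tends to $\int_\Omega f(x,v,\nabla v)\,\dd x$.

To treat the second term, we claim that every $\sigma$-integrable function $\phi$ satisfies
\[
\frac{(\phi\sigma)_t}{\sigma_t}(x+tz)\to\phi(x)\qquad\text{in }\Lp^1(\sigma\otimes\rho\lL).
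\]
This is clear for continuous $\phi$ with compact support, since the left-hand side is an average of $\phi$ over $B(x,2t)$. It follows in general by density, because by~\eqref{eqfubini} the norm of the left-hand side is $\|(\phi\sigma)_t\|_{\Lp^1(\R^d)}\leq\|\phi\|_{\Lp^1(\sigma)}$.

Apply the claim to the densities of $Dv$ and of $\lL\restrict\Omega$ with respect to $\sigma$. At $|D^cv|$-almost every $x$ these equal $P(x):=\frac{\dd D^cv}{\dd|D^cv|}(x)$ and $0$, respectively. So, along some sequence $t\to0$ and for $(|D^cv|\otimes\rho\lL)$-almost every $(x,z)\in\Omega\times\bB^d$,
\[
\frac{\nabla v_t}{\sigma_t}(x+tz)\to P(x),\qquad\sigma_t(x+tz)\to\infty,\qquad v_t(x+tz)\to v(x).
\]
The last limit comes from (B2), as $|v_t(x+tz)-v(x)|\leq\|\rho\|_\infty t^{-d}\int_{B(x,2t)}|v-v(x)|\,\dd\lL$. By the definition~\eqref{eqrecession} of $f^\infty$, it follows that $H^t(x+tz)\to f^\infty(x,v(x),P(x))$ at these points.

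For $x\notin\overline\Omega$ we have $H^t(x+tz)=0$ once $t$ is small, and on the jump set of $v$ in $\Omega$ we use $H^t\leq C$. Dominated convergence in~\eqref{eqsplit} completes the proof.
\end{proof}

\subsection{Recovery sequences}

\begin{theorem}\label{thmupper}
If $f$ is coercive, then $\Fcal_{**}\leq\Gcal$ on $\BV(\Omega)$.
\end{theorem}

\begin{proof}
Fix $u\in\BV(\Omega)$ and $\eps>0$. Put $\sigma:=|D^ju|$ and $\nu:=K_f[u]\,\hH\restrict\Jcal_u$, so that $\nu\leq C\sigma$ by~\eqref{eqKbound}. By~\eqref{eqbesicovitch}, $\sigma$-almost every $x_0$ satisfies (B3) and
\[
\lim_{r\to0}r^{1-d}(\nu+\eps\sigma)(\overline{B(x_0,r)})=\omega_{d-1}\bigl(K_f[u](x_0)+\eps|u^+(x_0)-u^-(x_0)|\bigr).
\]
At such a point, choose $\varphi\in\Acal_u(x_0)$ for which $\int_{\bB^d}f^\infty(x_0,\varphi,\nabla\varphi)\,\dd z$ is strictly smaller than this limit. By~\eqref{eqrecession} and dominated convergence,
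\[
r^{1-d}\int_{B(x_0,r)}f(x,\varphi_r,\nabla\varphi_r)\;\dd x=\int_{\bB^d}rf\Bigl(x_0+rz,\varphi,\frac{\nabla\varphi}r\Bigr)\;\dd z\to\int_{\bB^d}f^\infty(x_0,\varphi,\nabla\varphi)\;\dd z.
\]
Moreover, (B3) gives $\int_{B(x_0,r)}|u-\varphi_r|\,\dd x=O(r^d)$, and with (F1) it gives $\int_{\pd B(x_0,r)}|u-\varphi_r|=o(r^{d-1})$ along a sequence of radii to which~\eqref{eqpaste} applies. Hence there are arbitrarily small balls $B=B(x_0,r)\Subset\Omega$ for which~\eqref{eqpaste} applies and $w:=\varphi_r$ satisfies
\begin{equation}\label{eqgoodball}
\int_Bf(x,w,\nabla w)\;\dd x+C\int_{\pd B}|u-w|\leq(\nu+\eps\sigma)(\overline B),\qquad\int_B|u-w|\;\dd x\leq\eps\sigma(\overline B).
\end{equation}

By the Vitali--Besicovitch Covering Theorem, there are finitely many such balls $B_i$ with disjoint closures for which the open set $U:=\Omega\setminus\bigcup_i\overline{B_i}$ has $\sigma(U)\leq\eps$. Let $v$ equal the corresponding map $w_i$ on each $B_i$, and $u$ elsewhere. Then $\|v-u\|_{\Lp^1}\leq\eps\sigma(\Omega)$, and~\eqref{eqpaste} gives
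\[
D^cv=D^cu\restrict U,\qquad|D^jv|(\Omega)\leq\eps+\sum_i\int_{\pd B_i}|u-w_i|.
\]
Since $f$ and $f^\infty$ are non-negative, Lemma~\ref{lemmollify} and~\eqref{eqgoodball} yield
\[
\Fcal_{**}[v]\leq\Gcal[u]+\eps\sigma(\Omega)+C\eps.
\]
We can therefore find $u_\eps\in\W^{1,1}(\Omega)$ with $\|u_\eps-u\|_{\Lp^1}=O(\eps)$ and $\Fcal[u_\eps]\leq\Gcal[u]+O(\eps)$. By~\eqref{eqcoercive} the gradients $\nabla u_\eps$ stay bounded in $\Lp^1$ as $\eps\to0$. Thus $u_\eps\wsc u$, and $\Fcal_{**}[u]\leq\Gcal[u]$.
\end{proof}

\subsection{Relaxation}
It remains to remove coercivity. At the same time we treat sequences in $\BV(\Omega)$, for which~\cite{RS19} extends $\Fcal$ by
\begin{align*}
\overline\Fcal[u]&:=\int_\Omega f(x,u,\nabla u)\;\dd x+\int_\Omega f^\infty\Bigl(x,u,\frac{\dd D^cu}{\dd|D^cu|}\Bigr)\;\dd|D^cu|\\
&\qquad+\int_{\Jcal_u}\int_0^1f^\infty\bigl(x,u^\theta,(u^+-u^-)\otimes n_u\bigr)\;\dd\theta\;\dd\hH.
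\end{align*}
The first equality below is Theorem~\ref{thmmain}.

\begin{theorem}\label{thmrelax}
Let $f$ satisfy \textup{(i)--(iii)}. Then, for every $u\in\BV(\Omega)$,
\[
\Fcal_{**}[u]=\Gcal[u]=\inf\Bigl\{\liminf_{j\to\infty}\overline\Fcal[u_j]\colon\;(u_j)_j\subset\BV(\Omega),\ u_j\wsc u\Bigr\}.
\]
\end{theorem}

\begin{proof}
For $\eps>0$ let $f_\eps:=f+\eps(|y|^q+|A|)$, and let $\Fcal^\eps$, $\Gcal^\eps$ and $\overline\Fcal{}^\eps$ be the associated functionals. The integrand $f_\eps$ satisfies (i)--(iii), with $f_\eps^\infty=f^\infty+\eps|A|$. By (ii) it becomes coercive when the constant $C_{\eps/2}+1$ is added, and this shifts $\Fcal^\eps_{**}$ and $\Gcal^\eps$ by the same amount. Theorems~\ref{thmlower} and~\ref{thmupper} therefore give
\[
\Fcal^\eps_{**}=\Gcal^\eps.
\]

Now let $\eps\downarrow0$. Along any weakly* convergent sequence in $\W^{1,1}(\Omega)$ we have $0\leq\Fcal^\eps[u_j]-\Fcal[u_j]\leq c\eps$, with $c$ depending only on the sequence. Hence $\Fcal^\eps_{**}[u]\downarrow\Fcal_{**}[u]$. Exchanging the infima over $\eps$ and $\varphi$ shows that $K_{f_\eps}[u]\downarrow K_f[u]$ pointwise. Hence $\Gcal^\eps[u]\downarrow\Gcal[u]$, by~\eqref{eqKbound} and dominated convergence. This proves the first equality.

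Since $\overline\Fcal=\Fcal$ on $\W^{1,1}(\Omega)$, the infimum in the statement is at most $\Fcal_{**}[u]$. Conversely, let $u_j\wsc u$ in $\BV(\Omega)$ and fix $\eps>0$. By~\eqref{eqKbound},
\[
\Fcal^\eps_{**}[u_j]=\Gcal^\eps[u_j]\leq\overline\Fcal{}^\eps[u_j]\leq\overline\Fcal[u_j]+c\eps,
\]
where again $c$ depends only on the sequence. Choose $v_j\in\W^{1,1}(\Omega)$ with $\|v_j-u_j\|_{\Lp^1}\leq1/j$ and $\Fcal^\eps[v_j]\leq\overline\Fcal[u_j]+c\eps+1/j$. These energies are bounded above and $f_\eps\geq\frac\eps2|A|-C_{\eps/2}$, so $v_j\wsc u$. Consequently
\[
\Fcal_{**}[u]\leq\liminf_{j\to\infty}\Fcal[v_j]\leq\liminf_{j\to\infty}\overline\Fcal[u_j]+c\eps,
\]
and letting $\eps\to0$ gives the second equality.
\end{proof}

\end{document}
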